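\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\f{\varphi}
\def\o{\omega}
\def\pa{\partial}

\title{\bf A Short Proof of the Comparison Principle for\\ Pseudo Markovian Viscosity Solutions of PPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this note we give a short deterministic proof of the comparison principle of Ekren \& Zhang for pseudo Markovian viscosity solutions of fully nonlinear degenerate path dependent PDEs. One explicit barrier shows that the path frozen PDEs contract a weighted supremum of the difference of two semi-solutions. This replaces the nonlinear expectations, the dynamic programming argument and the hitting time estimates of the original proof. The only tool is the finite dimensional Crandall--Ishii lemma. The argument also covers unbounded semi-solutions, up to Gaussian growth.
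\end{abstract}

\section{Introduction}

This note concerns uniqueness for the possibly degenerate path dependent PDE
\begin{equation}\label{PPDE}
\pa_t u(t,\o)+G(t,\o,u,\pa_\o u,\pa^2_{\o\o}u)=0,\qquad (t,\o)\in[0,T)\times\Omega,
\end{equation}
on a space $\Omega$ of continuous paths. Building on Ekren, Touzi \& Zhang \cite{ETZ}, and with hitting times motivated by Bayraktar \& Yao \cite{BY}, Ekren \& Zhang \cite{EZ} introduced pseudo Markovian viscosity solutions of \eqref{PPDE}. These are approximated by processes assembled from functions $v_n$, $n\ge0$. Each $v_n$ is a semi-solution of a path frozen PDE on a small cone, and takes its lateral boundary values from $v_{n+1}$. The main result of \cite{EZ}, Theorem 4.1 there, is the comparison principle for this notion.

The difficulty is that a path can cross arbitrarily many cones before time $T$, so there is no last index from which to start a backward induction. The solution in \cite{EZ} is probabilistic and has three parts. On each cone, the difference $w_n$ of two semi-solutions is bounded by a nonlinear expectation of its boundary values, taken over a nondominated family of semimartingale measures. These bounds are concatenated by a dynamic programming argument from \cite{ETZ}, which needs regularity of $v_n$ in the frozen path. Finally, a tail estimate for the hitting times, uniform over the family, allows one to send $n\to\infty$.

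Our goal is to replace all three parts with one inequality. Let $M_n$ be the supremum of $e^{\lambda s}w_n^+$ over the starting points $(s,0)$ of all cones of generation $n$. Given $\mu>0$, an explicit barrier on a single cone shows that, for $\lambda$ large,
\[
M_n\le e^{-\mu}M_{n+1},\qquad n\ge0.
\]
If $M_n$ is bounded, or grows at most exponentially, this forces $M_0=0$, which is the comparison principle. We remark that the statement in \cite{EZ} lists no growth condition, while its proof takes $w_n$ to be bounded. Some condition is necessary even for the heat equation, see Example \ref{eg} below. Ours is weaker than boundedness.

The ingredients are classical. Lemma \ref{lem-diff}, on the difference of two semi-solutions of a PDE, is a standard finite dimensional fact. The first part of the proof in \cite{EZ} also rests on it, through \cite[Lemma 6.1]{ETZ} or Barles, Buckdahn \& Pardoux \cite[Lemma 3.7]{BBP}. We include its proof. Exponential weights that produce a contraction go back to Bielecki \cite{Bi}, and barriers blowing up at one end of the time interval are routine, see Crandall, Ishii \& Lions \cite[Section 8]{CIL}. The quadratic function in our barrier is a deterministic counterpart of the squared increments in \cite[Lemma 3.4]{EZ}. Our contribution is to combine these devices into a contraction across generations of cones.

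We know of no earlier proof of this theorem besides the original one, but comparison results exist for other notions of solution. The closest is that of Bouchard, Loeper \& Tan \cite{BLT}, who freeze the path on a finite deterministic grid, so that backward induction applies and the above difficulty does not arise. Ren, Touzi \& Zhang \cite{RTZ} regularize the semi-solutions, and Tang \& Zhou \cite{TZ} use a variational principle on the path space. These last two works impose moduli of continuity on $G$ in $\o$, which are assumed neither in \cite{EZ} nor here.

Section 2 fixes the notation and proves the PDE lemma. Section 3 recalls the definitions of \cite{EZ}, and Section 4 proves the comparison principle. The Appendix, which is not needed for that proof, extends the result to Gaussian growth.

\section{Preliminaries}

\subsection{The canonical setting}

For $t\in[0,T]$ put $\Omega^t:=\{\o\in C([t,T],\R^d):\o_t=0\}$ and $\Lambda^t:=[t,T]\times\Omega^t$. We drop the superscript when $t=0$. For $\o\in\Omega^t$ write $\|\o\|_s:=\max_{t\le r\le s}|\o_r|$. Given $\o\in\Omega$ and $\o'\in\Omega^t$, the path $\o\otimes_t\o'$ equals $\o$ on $[0,t]$ and $\o_t+\o'$ on $[t,T]$. A process is a function on some $\Lambda^t$ whose value at time $s$ depends only on the path up to time $s$. For a process $u$ on $\Lambda$ we set $u^{t,\o}(s,\o'):=u(s,\o\otimes_t\o')$. The space $\mathbb S^d$ of symmetric matrices carries the Frobenius norm.

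\subsection{Viscosity solutions of PDEs}

Let $Q\subset(0,T)\times\R^d$ be open. Let $g(s,y,z,\gamma)$ be continuous and nondecreasing in $\gamma\in\mathbb S^d$, and assume that for some $L>0$,
\begin{equation}\label{Lip}
|g(s,y,z,\gamma)-g(s,y',z',\gamma')|\le L\big(|y-y'|+|z-z'|+|\gamma-\gamma'|\big).
\end{equation}
A function $v\in C(Q)$ is a viscosity subsolution (resp.\ supersolution), in the Crandall--Lions sense, of
\begin{equation}\label{PDE}
\pa_t v+g(s,v,\pa_xv,\pa^2_{xx}v)=0,\qquad (s,x)\in Q,
\end{equation}
if $\pa_t\f+g(s,\f,\pa_x\f,\pa^2_{xx}\f)\ge0$ (resp.\ $\le0$) wherever $\f\in C^{1,2}(Q)$ touches $v$ locally from above (resp.\ below). Let $J^+v(s,x)$ (resp.\ $J^-v(s,x)$) be the set of triples $(\pa_t\f,\pa_x\f,\pa^2_{xx}\f)(s,x)$ of such $\f$ touching at $(s,x)$. These are the usual parabolic semijets, see \cite[Section V.4]{FS}. Let $\overline J^\pm v(s,x)$ consist of the limits of elements of $J^\pm v(s_j,x_j)$ with $(s_j,x_j)\to(s,x)$. By continuity, the viscosity inequalities extend to $\overline J^\pm v$.

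We shall use the following case of the Crandall--Ishii lemma \cite[Theorem 8.3]{CIL}, written in reversed time.

\begin{lem}\label{lem-CI}
Let $I$ be an open interval, $O\subset\R^d$ an open ball, $U,V\in C(I\times O)$ and $k>0$. Suppose that $U(s,x)-V(s,x')-\frac k2|x-x'|^2$ attains its maximum over $I\times O\times O$ at $(\bar s,\bar x,\bar x')$. Suppose also that for each $R>0$ there is $C_R$ such that, at all points of $I\times O$ and for $|p|+|X|\le R$,
\[
(a,p,X)\in J^+U\ \Rightarrow\ a\ge-C_R,\qquad (a,p,X)\in J^-V\ \Rightarrow\ a\le C_R.
\]
Then there exist $a\in\R$, $p\in\R^d$ and $X\le Y$ in $\mathbb S^d$ with $(a,p,X)\in\overline J^+U(\bar s,\bar x)$ and $(a,p,Y)\in\overline J^-V(\bar s,\bar x')$.
\end{lem}

\begin{lem}\label{lem-diff}
Let $v^1$ be a subsolution and $v^2$ a supersolution of \eqref{PDE}, and let $\f$ be smooth. If $v^1-v^2\le\f$ on $Q$, with equality at $(\hat s,\hat x)\in Q$, then
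\[
\pa_t\f+L\big(|\f|+|\pa_x\f|+|\pa^2_{xx}\f|\big)\ge0\quad\text{at }(\hat s,\hat x).
\]
\end{lem}

\begin{proof}
Adding $|s-\hat s|^2+|x-\hat x|^4$ to $\f$, we may assume that equality holds only at $(\hat s,\hat x)$. Take a cylinder $I\times O$ around this point with compact closure in $Q$, and let $(s_k,x_k,x_k')$ maximize
\[
(v^1-\f)(s,x)-v^2(s,x')-\tfrac k2|x-x'|^2\quad\text{over }\overline I\times\overline O\times\overline O.
\]
The maximum is nonnegative. Hence, as $k\to\infty$, we have $x_k-x_k'\to0$, and $v^1-v^2\ge\f$ at every limit point of $(s_k,x_k)$. Thus $(s_k,x_k,x_k')\to(\hat s,\hat x,\hat x)$.

For large $k$ we apply Lemma \ref{lem-CI} to $U=v^1-\f$ and $V=v^2$. The required bounds on $a$ follow from the viscosity inequalities, since $g$ is locally bounded. With $\f$ evaluated at $(s_k,x_k)$, we get
\begin{align*}
0&\le a+\pa_t\f+g\big(s_k,v^1(s_k,x_k),p+\pa_x\f,X+\pa^2_{xx}\f\big),\\
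0&\ge a+g\big(s_k,v^2(s_k,x_k'),p,Y\big)\ \ge\ a+g\big(s_k,v^2(s_k,x_k'),p,X\big).
\end{align*}
Subtracting and using \eqref{Lip} gives
\[
0\le\pa_t\f+L\big(|v^1(s_k,x_k)-v^2(s_k,x_k')|+|\pa_x\f|+|\pa^2_{xx}\f|\big).
\]
Now let $k\to\infty$.
\end{proof}

\section{Pseudo Markovian viscosity solutions}

We need only the following part of \cite[Assumption 3.1]{EZ}.

\begin{assum}\label{assum}
There is $L>0$ such that, for each $\o\in\Omega$, the function $(s,y,z,\gamma)\mapsto G(s,\o,y,z,\gamma)$ is continuous, is nondecreasing in $\gamma$, and satisfies \eqref{Lip}.
\end{assum}

\subsection{Piecewise Markovian processes}

Fix $L_1>0$. In \cite{EZ} one has $L_1=L+1$, but the value is irrelevant here. For $\e>0$ and $r\in[0,T)$, define a cone, its interior and its lateral boundary by
\begin{align*}
K_r&:=\{(s,x): r<s\le T,\ |x|+L_1(s-r)\le\e\},\\
Q_r&:=\{(s,x): r<s<T,\ |x|+L_1(s-r)<\e\},\\
\Gamma_r&:=\{(s,x): r<s<T,\ |x|+L_1(s-r)=\e\}.
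\end{align*}
Given an initial time $t_0=t<T$, let $\Pi_n$ be the set of sequences $\pi_n=(t_i,x_i)_{1\le i\le n}$ with $(t_i,x_i)\in\Gamma_{t_{i-1}}$ for all $i$. The set $\Pi_0$ contains only the empty sequence. Let $\o^{\pi_n}\in\Omega^t$ be the path that interpolates the points $(t_i,x_1+\dots+x_i)$, $0\le i\le n$, linearly and is constant after $t_n$. For $\o\in\Omega^t$ put
\[
H_0:=t,\qquad H_{n+1}:=\inf\{s\ge H_n:|\o_s-\o_{H_n}|+L_1(s-H_n)\ge\e\}\wedge T,
\]
and $\pi_n(\o):=(H_i,\o_{H_i}-\o_{H_{i-1}})_{1\le i\le n}$. The dependence on $(t,\e)$ is suppressed.

\begin{defn}\label{defn-Markov}
A process $u$ on $\Lambda^t$ is $\e$-Markovian if there are continuous functions $v_n(\pi_n;\cdot)$ on $K_{t_n}\cup\{(t_n,0)\}$, for $n\ge0$ and $\pi_n\in\Pi_n$, such that

(i) $u(s,\o)=v_n(\pi_n(\o);s,\o_s-\o_{H_n})$ whenever $H_n\le s<H_{n+1}$ or $H_n<H_{n+1}=T=s$;

(ii) $v_n(\pi_n;s,x)=v_{n+1}(\pi_n,(s,x);s,0)$ for all $(s,x)\in\Gamma_{t_n}$.
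\end{defn}

\subsection{Pseudo Markovian semi-solutions}

\begin{defn}\label{defn-visc}
A process $u$ on $\Lambda$ is a pseudo Markovian Crandall--Lions viscosity subsolution of \eqref{PPDE} if, for all $(t,\o)\in[0,T)\times\Omega$ and $\e>0$, there is an $\e$-Markovian process $u^{t,\o,\e}$ on $\Lambda^t$, with functions $v_n$, such that

(i) each $v_n(\pi_n;\cdot)$ is a viscosity subsolution of the path frozen PDE
\begin{equation}\label{frozen}
\pa_tv+G(s,\o\otimes_t\o^{\pi_n},v,\pa_xv,\pa^2_{xx}v)=0,\qquad(s,x)\in Q_{t_n};
\end{equation}

(ii) $u^{t,\o,\e}\le u^{t,\o}$ on $\Lambda^t$, and $u^{t,\o,\e}(t,0)\to u(t,\o)$ as $\e\to0$.

\noindent For a supersolution, take supersolutions in (i) and reverse the inequality in (ii).
\end{defn}

These are Definitions 3.5 and 3.7 of \cite{EZ}, except that we ask for no continuity or measurability in $\pi_n$. Every semi-solution in the sense of \cite{EZ} is therefore one in the present sense.

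\begin{eg}\label{eg}
Let $G=g$ be independent of $\o$, and let $f\in C([0,T]\times\R^d)$ be a subsolution of \eqref{PDE} on $(0,T)\times\R^d$. Then $u(t,\o):=f(t,\o_t)$ is a pseudo Markovian subsolution, also in the sense of \cite{EZ}. Indeed, take $u^{t,\o,\e}:=u^{t,\o}$ and $v_n(\pi_n;s,x):=f(s,\o_t+x_1+\dots+x_n+x)$. The same holds for supersolutions.

Now let $d=1$ and $g=\frac12\gamma$. For each $p>2$, Tychonoff \cite{Ty} gives a nonzero smooth solution $f$ with $f(T,\cdot)=0$ and $|f(s,x)|\le Ce^{C|x|^p}$. Then $u$ and $0$ are distinct solutions with the same terminal value. So comparison fails if no growth condition is imposed.
\end{eg}

\section{Comparison principle}

We now prove \cite[Theorem 4.1]{EZ}, with its growth condition made explicit and relaxed.

\begin{thm}\label{thm}
Under Assumption \ref{assum}, let $u_1$ be a pseudo Markovian Crandall--Lions viscosity subsolution of \eqref{PPDE}, and $u_2$ a supersolution in the same sense. Suppose that for each $(t,\o,\e)$ there is a constant $C>0$ such that
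\begin{equation}\label{growth}
\big(u_1^{t,\o,\e}-u_2^{t,\o,\e}\big)(s,\o')\le Ce^{C\|\o'\|_s},\qquad(s,\o')\in\Lambda^t.
\end{equation}
Then $u_1(T,\cdot)\le u_2(T,\cdot)$ implies $u_1\le u_2$ on $\Lambda$.
\end{thm}

Condition \eqref{growth} holds when the difference of the approximations is bounded, which is what Steps 1 and 3 of the proof in \cite{EZ} use. By Definition \ref{defn-visc} (ii), it also holds when $u_1-u_2$ is bounded above, or merely satisfies $(u_1-u_2)(t,\o)\le Ce^{C\|\o\|_t}$.

\begin{proof}
Fix $(t,\o)\in[0,T)\times\Omega$ and $\e>0$. Let $v^i_n$ be the functions associated with $u_i^{t,\o,\e}$, and put $w_n:=v^1_n-v^2_n$. It suffices to show $w_0(t,0)\le0$, since sending $\e\to0$ then gives $u_1(t,\o)\le u_2(t,\o)$.

\medskip
{\it Step 1.} We first express the hypotheses in terms of $w_n$. The quantity $|x|+L_1(s-r)$ increases strictly along the segment from $(r,0)$ to any point of $K_r$. Hence the path $\o^{\pi_n}$ has $H_i=t_i$ for $i\le n$, and $H_{n+1}>t_n$. As $\|\o^{\pi_n}\|_{t_n}\le n\e$, Definition \ref{defn-Markov} (i) and \eqref{growth} give
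\begin{equation}\label{start}
w_n(\pi_n;t_n,0)\le Ce^{Cn\e}.
\end{equation}
If $(T,x)\in K_{t_n}$, replace the last, constant piece of $\o^{\pi_n}$ by the segment with increment $x$. The resulting path $\o'$ has $H_{n+1}=T$, so
\begin{equation}\label{terminal}
w_n(\pi_n;T,x)\le(u_1-u_2)(T,\o\otimes_t\o')\le0.
\end{equation}

{\it Step 2.} For $\mu>0$ set
\begin{equation}\label{lambda}
\lambda:=\frac{2\mu L_1}{\e}+L\Big(1+\frac{2\mu}{\e}+\frac{2\mu\sqrt d+4\mu^2}{\e^2}\Big),
\qquad M_n:=\sup_{\pi_n\in\Pi_n}e^{\lambda t_n}w_n^+(\pi_n;t_n,0).
\end{equation}
Each $M_n$ is finite by \eqref{start}. We claim that
\begin{equation}\label{contraction}
M_n\le e^{-\mu}M_{n+1}.
\end{equation}
Fix $\pi_n\in\Pi_n$ and write $w:=w_n(\pi_n;\cdot)$. For $\delta>0$ define
\[
q(s,x):=\frac{|x|^2}{\e^2}+\frac{2L_1(s-t_n)}{\e}-1,\qquad
\psi(s,x):=\exp\Big(\mu q(s,x)-\lambda s+\frac{\delta}{s-t_n-\delta}\Big),
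\]
the latter on $K^\delta:=K_{t_n}\cap\{s>t_n+\delta\}$. Note that $q(t_n,0)=-1$, while $q=(1-|x|/\e)^2\ge0$ on $\Gamma_{t_n}$. Since $|x|\le\e$ on $K^\delta$,
\[
\frac{\pa_t\psi}{\psi}<\frac{2\mu L_1}{\e}-\lambda,\qquad
\frac{|\pa_x\psi|}{\psi}\le\frac{2\mu}{\e},\qquad
\frac{|\pa^2_{xx}\psi|}{\psi}=\Big|\frac{2\mu I_d}{\e^2}+\frac{4\mu^2xx^\top}{\e^4}\Big|\le\frac{2\mu\sqrt d+4\mu^2}{\e^2}.
\]
By the choice of $\lambda$, this gives
\begin{equation}\label{strict}
\pa_t\psi+L\big(\psi+|\pa_x\psi|+|\pa^2_{xx}\psi|\big)<0\quad\text{on }K^\delta.
\end{equation}

Suppose that $w>M_{n+1}\psi$ somewhere in $K^\delta$. The function $w$ is bounded on the compact set $K_{t_n}\cap\{s\ge t_n+\delta\}$, so $w/\psi\to0$ uniformly as $s\downarrow t_n+\delta$. Hence $w/\psi$ attains a maximum $m>M_{n+1}\ge0$ over $K^\delta$. By \eqref{terminal}, it is not attained at $s=T$. Nor is it attained on $\Gamma_{t_n}$, where Definition \ref{defn-Markov} (ii) gives
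\[
w(s,x)=w_{n+1}(\pi_n,(s,x);s,0)\le M_{n+1}e^{-\lambda s}\le M_{n+1}\psi(s,x).
\]
So $m\psi$ touches $w$ from above at a point of the open set $Q_{t_n}\cap\{s>t_n+\delta\}$. Lemma \ref{lem-diff}, applied to \eqref{frozen} with $\f=m\psi$, now contradicts \eqref{strict}.

Thus $w\le M_{n+1}\psi$ on $K^\delta$. Sending $\delta\to0$ yields $e^{\lambda s}w\le M_{n+1}e^{\mu q}$ on $K_{t_n}$. Taking $x=0$ and $s\downarrow t_n$, we obtain $e^{\lambda t_n}w(t_n,0)\le e^{-\mu}M_{n+1}$, which proves \eqref{contraction}.

\medskip
{\it Step 3.} Iterating \eqref{contraction} gives $M_0\le e^{-n\mu}M_n$, and therefore
\begin{equation}\label{final}
w_0^+(t,0)\le e^{\lambda(T-t)-n\mu}\sup_{\pi_n\in\Pi_n}w_n^+(\pi_n;t_n,0)\qquad\text{for all }n\ge0,\ \mu>0.
\end{equation}
Choose $\mu:=1+C\e$. By \eqref{start} the right side is at most $Ce^{\lambda T-n}$, which tends to $0$ as $n\to\infty$.
\end{proof}

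\begin{rem}
(i) Step 2 treats one $\pi_n$ at a time, and different cones interact only through the number $M_{n+1}$. This is why no regularity of $v_n$ in $\pi_n$, or of $G$ in $\o$, is needed.

(ii) The pseudo Markovian $\mathcal P_L$-viscosity semi-solutions of \cite{EZ} are defined with a larger class of test functions. They are therefore Crandall--Lions semi-solutions, and the theorem applies to them too.
\end{rem}

Letting $\mu$ depend on $n$ in \eqref{final} gives the following extension, proved in the Appendix. By Example \ref{eg}, the exponent $2$ in it cannot be increased.

\begin{prop}\label{prop}
Theorem \ref{thm} remains true if \eqref{growth} is replaced by the condition that, for some $C>0$, $(u_1-u_2)(t,\o)\le Ce^{C\|\o\|_t^2}$ on $\Lambda$.
\end{prop}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop}]
The right side of \eqref{start} becomes $C\exp\big(C(\|\o\|_t+n\e)^2\big)$. Each $M_n$ is still finite, so \eqref{final} holds. Take $\mu:=2Cn\e^2$ there. By \eqref{lambda} we have $\lambda=16LC^2n^2\e^2+O(n)$, and thus
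\[
w_0^+(t,0)\le C\exp\Big(-Cn^2\e^2\big[1-16LC(T-t)\big]+O(n)\Big).
\]
Sending $n\to\infty$ and then $\e\to0$, we get $u_1(t,\cdot)\le u_2(t,\cdot)$ whenever $T-t\le h:=1/(32LC)$.

If $S:=T-h>0$, restrict all processes and all $v^i_n$ to times $s\le S$, keeping only those $\pi_n$ with $t_n<S$. The hitting times become $H_n\wedge S$, and Definitions \ref{defn-Markov} and \ref{defn-visc} hold with horizon $S$. The only new case is Definition \ref{defn-Markov} (i) at $s=S=H_{n+1}$, and it follows from (ii) there. Since $u_1(S,\cdot)\le u_2(S,\cdot)$, we may repeat the argument with $S$ in place of $T$ and the same $h$. Finitely many repetitions cover $[0,T]$.
\end{proof}

\end{document}
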